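\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{conjecture}[theorem]{{\bf Conjecture}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{{\bf Definition}}
\newtheorem{example}[theorem]{{\bf Example}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight triangulations of closed manifolds are\\ almost stacked and almost minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\begin{abstract}
Bagchi, Datta and Spreer showed that tight triangulations of closed 3-manifolds are stacked, and hence minimal, as conjectured by K\"uhnel and Lutz. We extend both statements to every dimension $d\geq 4$, up to an error controlled by the middle homology. Put $b=\beta_2+\dots+\beta_{d-2}$. We prove that a closed triangulated $d$-manifold is tight if and only if it is orientable over the given field, neighbourly, and built by connected sums and handle additions from boundaries of simplices and from a core which is tight in degrees $1,\dots,d-2$ and has at most $\kappa_d b$ vertices. The constant $\kappa_d$ is explicit, and the size of the core is bounded independently of $\beta_1$.

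It follows that each face number of a tight triangulation exceeds its minimum over all triangulations of the manifold by at most $C_d\,b$. Moreover, for fixed $d$ and $b$, all but finitely many tight triangulations have exactly the minimum number of vertices, and tightness can be decided in polynomial time. Whatever the homology, the total number of faces of a tight triangulation is within a factor $6^{d+1}$ of the minimum.
\end{abstract}

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45, 52B05.}

\section{Introduction}

Throughout, $\FF$ is a field, homology has coefficients in $\FF$, and $\beta_i$ is the $i$-th Betti number over $\FF$. Simplicial complexes are finite. We write $V(X)$ for the vertex set of a complex $X$, $f_i(X)$ for the number of its $i$-faces, $X[A]$ for the subcomplex induced on a set $A$, and $X_x$ for the link of a vertex $x$. A complex is {\em neighbourly} if every pair of vertices is an edge. A connected closed $d$-manifold is {\em $\FF$-orientable} if $\beta_d\neq 0$.

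\begin{definition}
A complex $X$ is {\em tight in degree $i$} if $H_i(X[A])\to H_i(X)$ is injective for all $A\subseteq V(X)$. It is {\em $\FF$-tight} if it is connected and tight in every degree \cite{Ku}. We call a $d$-dimensional complex {\em $\FF$-semi-tight} if it is tight in degrees $1,\dots,d-2$.
\end{definition}

Two questions have driven the subject. The first is what a tight triangulation of a closed manifold looks like. The second is whether it is as small as possible, as predicted in \cite{KL}.

\begin{conjecture}[K\"uhnel-Lutz] \label{conj:KL}
If $M$ is an $\FF$-tight, closed, triangulated manifold, then $f_i(M)\leq f_i(Y)$ for all $i$ and all triangulations $Y$ of the same manifold.
\end{conjecture}

Let $S^d_{d+2}$ be the boundary of the $(d+1)$-simplex. A closed triangulated $d$-manifold is {\em stacked} if it can be built from copies of $S^d_{d+2}$ by connected sums and handle additions along facets (see Section 5; by \cite{DM} this agrees with the usual definition). In dimension three, both questions were answered in \cite{BDS1} for ${\rm char}(\FF)\neq 2$ and in \cite{BDS2} in general.

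\begin{proposition}[Bagchi-Datta-Spreer] \label{prop:BDS}
A closed triangulated $3$-manifold is $\FF$-tight if and only if it is $\FF$-orientable, neighbourly and stacked. Conjecture \ref{conj:KL} holds in dimension three.
\end{proposition}

For $d\geq 4$, tight manifolds need not be stacked, as the $9$-vertex complex projective plane shows. The published results on their structure and minimality concern special classes. These include manifolds with stacked vertex links \cite{BD}, $(k-1)$-connected $2k$-manifolds \cite{Ku}, $(k-1)$-connected $(2k+1)$-manifolds \cite{Sp}, and certain products of two spheres \cite{Mu}. There are also general criteria for tightness, in terms of the mu-vector \cite{Ba, BD} or the moment-angle complex \cite{KSV}. They involve all induced subcomplexes, and they do not describe the triangulation.

In this paper we treat all tight closed manifolds of dimension $d\geq 4$. Put
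\[
b(M):=\beta_2(M)+\dots+\beta_{d-2}(M), \qquad \kappa_d:=\frac{(2d-1)!}{2\,(d-1)!\,(d-4)!}.
\]
Our first main result says that a tight manifold is stacked outside a core whose size depends only on $d$ and $b(M)$.

\begin{theorem} \label{thm:A}
Let $d\geq 4$. A closed triangulated $d$-manifold $M$ is $\FF$-tight if and only if it is $\FF$-orientable, neighbourly, and obtained by connected sums and handle additions from
\begin{enumerate}[{\rm (i)}]
\item copies of $S^d_{d+2}$, and
\item $\FF$-semi-tight closed homology $d$-manifolds which together have at most $\kappa_d\,b(M)$ vertices.
\end{enumerate}
\end{theorem}

We call the pieces in (ii) the {\em core}. For given $d$ and $b(M)$ there are only finitely many possible cores, however large $M$ is. If $b(M)=0$ the core is empty, and the statement reads like Proposition \ref{prop:BDS}. That case can already be read off from Kalai's characterization of stacked spheres \cite{Ka} and the mu-vector (compare \cite{Mu}). The new content is the case $b(M)>0$.

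The second main result gives Conjecture \ref{conj:KL} up to an additive error. For large triangulations it gives the conjectured number of vertices exactly.

\begin{theorem} \label{thm:B}
For each $d\geq 4$ there is a constant $C_d$ with the following property. Let $M$ be an $\FF$-tight, closed, triangulated $d$-manifold with $n$ vertices, and let $Y$ be any triangulation of the same manifold. Then
\begin{enumerate}[{\rm (a)}]
\item $f_i(M)\leq f_i(Y)+C_d\,b(M)$ for $0\leq i\leq d$, and
\item $f_0(M)\leq f_0(Y)+\dfrac{2\kappa_d\,b(M)}{d\,(n-d-1)}$.
\end{enumerate}
In particular, $M$ has the minimum number of vertices if $n>d+1+2\kappa_d\,b(M)/d$.
\end{theorem}

So, for each $d$ and each bound on $b(M)$, only finitely many tight triangulations can fail to be vertex-minimal. When $b(M)$ is large, the following bound is more useful. Its proof is short and independent of the rest of the paper.

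\begin{theorem} \label{thm:C}
An $\FF$-tight complex of dimension $d$ has at most $6^{d+1}\sum_i\beta_i$ non-empty faces. Hence it has at most $6^{d+1}$ times as many non-empty faces as any complex with the same Betti numbers. For $M$ and $Y$ as in Theorem \ref{thm:B}, we have $f_i(M)\leq 2\cdot 12^{d+1}f_i(Y)$ whenever $i\geq\lfloor d/2\rfloor$.
\end{theorem}

We do not decide Conjecture \ref{conj:KL} itself. Theorems \ref{thm:B} and \ref{thm:C} bound the amount by which it can fail.

The heart of the paper is Theorem \ref{thm:link}. It says that, in a tight manifold, the distance of a vertex link from being stacked is at most a constant times the average middle homology of its induced subcomplexes. This is false for arbitrary spheres (Example \ref{ex:join}). In Section 3 we determine the graphs of the links. The starting point is the discovery in \cite{BDS1} that an induced cycle in a link spans a surface. The way in which these surfaces overlap recalls a theorem of Frankl and F\"uredi on $3$-graphs \cite{FF}, and we borrow the language of clique separators and three-path configurations from structural graph theory (see \cite{BPV}). In Section 4 we compute the expected Euler characteristic of a random induced subcomplex of a link, and test it against a Jacobi polynomial. Averages of Betti numbers over induced subcomplexes were introduced by Bagchi and Datta \cite{BD} and studied further in \cite{Ba, BDS1, CSS, Mu}. Sections 5 and 6 contain the proofs of the main theorems, and Section 7 contains examples.

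\section{Preliminaries on tightness and average Betti numbers}

We write $A+x$ for $A\cup\{x\}$, $A-x$ for $A\setminus\{x\}$, and $xyz$ for $\{x,y,z\}$. We use the following results from \cite[Lemmas 2.2--2.5 and Theorem 3.5]{BDS1}.

\begin{proposition}[Bagchi-Datta-Spreer] \label{prop:basic}
Let $X$ be $\FF$-tight.
\begin{enumerate}[{\rm (a)}]
\item $X$ is neighbourly. Its non-empty induced subcomplexes and its skeleta of positive dimension are $\FF$-tight. If $X$ is a closed manifold, it is $\FF$-orientable.
\item If $C$ is an induced cycle in $X_x$, then $X[V(C)+x]$ is a closed surface.
\end{enumerate}
\end{proposition}

A {\em closed homology $d$-manifold} is a pure $d$-dimensional complex, not necessarily connected, in which the link of each face with $k\geq 1$ vertices has the integral homology of $S^{d-k}$. Closed triangulated manifolds are examples. A {\em homology sphere} is a closed homology manifold with the integral homology of a sphere of its dimension. Vertex links of closed homology manifolds are homology spheres.

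Let $L$ be a homology $(d-1)$-sphere. Alexander duality for reduced Betti numbers reads
\begin{equation} \label{eq:AD}
\tilde\beta_i(L[A])=\tilde\beta_{d-2-i}(L[V(L)\setminus A]).
\end{equation}
Let $(h_0,\dots,h_d)$ be the $h$-vector of $L$, and put $g_j=h_j-h_{j-1}$ for $0\leq j\leq d+1$, with $h_{-1}=h_{d+1}=0$. Thus $g_0=1$, $g_1=f_0-d-1$ and $g_2=f_1-df_0+\binom{d+1}{2}$. The Dehn-Sommerville equations say that $g_{d+1-j}=-g_j$. So each face number of $L$ is a fixed linear combination of the $g_j$ with $0\leq j\leq d/2$. For a stacked sphere, $g_j=0$ for $2\leq j\leq d/2$.

We need two lower bound theorems. The first is due to Barnette and Kalai \cite{Ka}; see \cite{BDLBT} for this generality. The second is \cite[Theorem 5.2]{NS}.

\begin{proposition}[Barnette, Kalai] \label{prop:LBT}
A homology sphere $L$ of dimension at least three has at least as many faces of each dimension as a stacked sphere with the same dimension and number of vertices. In particular $g_2(L)\geq 0$. If $g_2(L)=0$, then $L$ is a stacked sphere.
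\end{proposition}

\begin{proposition}[Novik-Swartz] \label{prop:NS}
A connected, $\FF$-orientable, closed, triangulated manifold of dimension $d\geq 3$ satisfies $f_1-(d+1)f_0\geq\binom{d+2}{2}(\beta_1-1)$.
\end{proposition}

For $p\in[0,1]$ we always put $q=1-p$. Let $X(p)$ be the subcomplex of $X$ induced on a random set which contains each vertex independently with probability $p$. Its expected reduced Euler characteristic is
\[
\Phi_X(p):=\EE\,\tilde\chi(X(p))=\sum_{i\geq -1}(-1)^if_i(X)\,p^{i+1}.
\]
For a simplex with $s$ vertices this is $-q^s$. For a homology $(d-1)$-sphere $L$ it equals $-\sum_j(-1)^jh_jp^jq^{d-j}$. Multiplying by $p+q=1$ and using Dehn-Sommerville, we get, with $\eps:=(-1)^d$,
\begin{equation} \label{eq:PhiL}
\Phi_L=-\sum_{0\leq j\leq d/2}(-1)^jg_j\,e_j, \qquad e_j(p):=p^jq^{d+1-j}+\eps\,q^jp^{d+1-j}.
\end{equation}

The sigma-star vector of \cite{BDS1} can be written as
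\[
\sigma_0^{\ast}(X)=\int_0^1\big(\EE\,\beta_0(X(p))-1\big)\,dp, \qquad \sigma_i^{\ast}(X)=\int_0^1\EE\,\beta_i(X(p))\,dp\quad (i\geq 1).
\]
The next lemma is a form of the Morse inequalities of \cite{Ba, BD}.

\begin{lemma} \label{lem:morse}
For any complex $X$ and $i\geq 2$ we have $\beta_i(X)\leq\sum_x\sigma^{\ast}_{i-1}(X_x)$. Equality holds if and only if $X$ is tight in degrees $i-1$ and $i$. If $X$ is $\FF$-tight, then $\beta_1(X)=1+\sum_x\sigma_0^{\ast}(X_x)$.
\end{lemma}

\begin{proof}
For $x\notin A$, let $t_i$ be the dimension of the kernel of $H_i(X[A])\to H_i(X[A+x])$. For $i\geq 2$, the exact sequence of the pair gives
\[
\beta_i(X[A+x])-\beta_i(X[A])=\beta_{i-1}(X_x[A])-t_{i-1}-t_i.
\]
Give the vertices independent uniform labels in $[0,1]$, add them in increasing order, sum these equations and take expectations. If $x$ has label $p$, then each other vertex precedes it independently with probability $p$. Every pair $(A,x)$ occurs with positive probability. This proves the first two claims.

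If $X$ is $\FF$-tight, then adding $x$ increases $\beta_1$ by $\beta_0(X_x[A])-1$. The one exception is the first vertex, for which this expression is $-1$ and the increase is $0$. This proves the last claim.
\end{proof}

\section{The graphs of vertex links}

In a graph, we identify a vertex set with the subgraph it induces. A {\em hole} is an induced cycle of length at least four. A {\em clique separator} is a clique, possibly empty, whose removal leaves a disconnected graph. An {\em atom} is a maximal vertex set which has no clique separator. By Dirac's theorem \cite{Di}, an atom which is not a clique contains a hole.

A {\em necklace} is a graph partitioned into cliques $R,X_1,\dots,X_\ell$, where $\ell\geq 5$ and the $X_j$ are non-empty, with the following adjacencies. The {\em hub} $R$ is joined to everything. Two {\em beads} $X_i$, $X_j$ are completely joined if $i-j\equiv\pm1\pmod\ell$, and have no edge between them otherwise. A clique meets at most two beads, which are consecutive. It follows that a necklace has no clique separator. The aim of this section is the following.

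\begin{theorem} \label{thm:atoms}
Let $M$ be an $\FF$-tight, closed, triangulated $d$-manifold, $d\geq 4$. Each atom of the graph of a vertex link of $M$ is a clique, or a necklace whose hub has at least $d-1$ vertices and whose beads have at least $d$ vertices each.
\end{theorem}

An {\em ear} of a hole $C$ is a connected vertex set, disjoint from $C$, which has two distinct non-adjacent neighbours in $C$.

\begin{lemma} \label{lem:ear}
Let $C$ be a hole of length at least five in a graph, and let $Q$ be an inclusion-minimal ear of $C$. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $Q=\{w\}$. Either $w$ is adjacent to all of $C$, or $P+w$ is a hole for some path $P\subset C$ with non-adjacent ends.
\item $|Q|\geq 2$, and $(C-c)\cup Q$ is a hole for some $c\in C$.
\item $|Q|\geq 2$, and each vertex of $C$ has at most one neighbour in $Q$. There are paths $T,T'\subsetneq C$ with $T\cup T'=C$ and $|T'|\geq 3$ such that $T\cup Q$ and $T'\cup Q$ are holes.
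\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q=\{w\}$ and that $w$ has a non-neighbour in $C$. Walk from that vertex in both directions along $C$ up to the first neighbours of $w$. The resulting path is $P$.

Let $|Q|\geq 2$. By minimality, $Q$ is an induced path $q_1\cdots q_r$. The sets $E_1$ and $E_2$ of neighbours in $C$ of $Q-q_r$ and $Q-q_1$ are cliques, but their union is not. If they share a vertex $c$, then $E_1=\{u,c\}$ and $E_2=\{c,v\}$, where $u,v$ are the neighbours of $c$ in $C$. The only neighbours of $u$ and $v$ in $Q$ are then $q_1$ and $q_r$ respectively, and (b) holds.

If $E_1$ and $E_2$ are disjoint, the interior of $Q$ has no neighbours in $C$. Let $T,T'$ be the two arcs of $C$ from $E_1$ to $E_2$ which meet each $E_i$ only in an end. They cover $C$, so one of them, say $T'$, has at least three vertices. Neither contains all vertices of $C$, since otherwise $E_1\cup E_2$ would be an edge. So (c) holds.
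\end{proof}

Until the proof of Theorem \ref{thm:atoms}, $X$ is a $2$-dimensional $\FF$-tight complex, and $G_x$ denotes the graph $X_x$. Proposition \ref{prop:basic} (b), applied to a $3$-cycle, gives:
\begin{center}
(T)\quad If three of the triples in a set of four vertices are faces, so is the fourth.
\end{center}
Call $N\subseteq V(X)$ a {\em surface set} if $|N|\geq 6$ and $X[N]$ is a closed surface. There is no neighbourly closed surface with five vertices. So every hole $C$ of $G_x$ has length at least five, and $C+x$ is a surface set. Conversely, if $N$ is a surface set and $y\in N$, then $N-y$ is a hole of $G_y$.

\begin{lemma} \label{lem:path}
Let $xyu$ and $xyv$ be triangles of $X$, and let $A\subseteq V(X)\setminus\{x,y\}$ contain $u$ and $v$. If $u$ and $v$ are joined by a path in $G_x[A]$, then they are joined by a path in $G_y[A]$.
\end{lemma}

\begin{proof}
Take a shortest path in $G_x[A]$, and cut it at the neighbours of $y$ in $G_x$. For each piece $P$, the set $P+y$ is an induced cycle of $G_x$. So $P+x+y$ spans a closed surface. The link of $y$ in this surface is a cycle in which the neighbours of $x$ are the ends of $P$. Hence these ends are joined in $G_y[P]$.
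\end{proof}

Let $N$ be a surface set. A vertex $w\notin N$ is a {\em twin} of $a\in N$ if $a$ is adjacent in $G_w$ to all of $N-a$. In this case (T) gives $G_w[N-a]=G_a[N-a]$. So $a$ is determined by $w$, and $N-a+w$ is a surface set in which $w$ plays the role of $a$. For $y\in N$, the neighbours of $w$ on the hole $N-y$ of $G_y$ are all of its vertices if $y=a$. Otherwise they are three consecutive vertices, with $a$ in the middle.

\begin{lemma} \label{lem:one}
Let $N$ be a surface set and $y\in N$. If $\{w\}$ is an ear of $N-y$ in $G_y$, then $w$ is a twin of a vertex of $N$.
\end{lemma}

\begin{proof}
Put $H=G_w[N]$. We first claim that two non-adjacent vertices $s,t$ of $H$ lie in at most one hole $D$ of $H$. Indeed, $D+w$ is a surface set. So $D-s$ is an arc of the cycle $G_s[N-s]$ whose ends, and no other vertices, are adjacent to $w$ in $G_s$. It contains $t$, which is not adjacent to $w$ in $G_s$. This determines the arc.

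If $w$ is adjacent in $G_y$ to all of $N-y$, it is a twin of $y$. Otherwise Lemma \ref{lem:ear} (a) gives a hole $P+w$ of $G_y$, where $P\subset N-y$ has non-adjacent ends $u,v$. Then $D:=P+y$ is a hole of $H$, in which $u$ and $v$ are the neighbours of $y$. The arc of $N-y$ complementary to $P$ joins $u$ to $v$ through $N\setminus D$. By Lemma \ref{lem:path}, $u$ and $v$ are also joined in $H$ through $N\setminus D$. So $D$ has an ear in $H$.

Apply Lemma \ref{lem:ear} to a minimal such ear. Unless it is a single vertex $a$ adjacent to all of $D$, we get a second hole of $H$ through two non-adjacent vertices of $D$, contrary to the claim. So such a vertex $a$ exists. By (T), the cycle $D$ is a subgraph of the cycle $G_a[N-a]$. Hence $D=N-a$, and $w$ is a twin of $a$.
\end{proof}

\begin{lemma} \label{lem:many}
Let $N$ be a surface set and $y\in N$. Every ear of $N-y$ in $G_y$ contains a twin of a vertex of $N$.
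\end{lemma}

\begin{proof}
Choose a counterexample $(N,y,Q)$ with $r=|Q|$ as small as possible. Then, for each $z\in N$, no proper subset of $Q$ is an ear of $N-z$ in $G_z$. By Lemma \ref{lem:one}, $r\geq 2$. Apply Lemma \ref{lem:ear} to $C=N-y$.

\smallskip
\noindent {\em Case} (b). Let $u,v$ be the neighbours of $c$ in $C$. By Lemma \ref{lem:one}, $c$ is a twin of a vertex of the surface set $(N-c)\cup Q$. So $c$ is adjacent either to the whole hole $(C-c)\cup Q$, or to exactly three consecutive vertices of it. The first is impossible, since $u$ and $v$ are the only neighbours of $c$ in $C$. The second is impossible, since $u$ and $v$ are at distance at least three on this hole.

\smallskip
\noindent {\em Case} (c). Put $S=T+y$, so that $S\cup Q$ is a surface set. For $z\in S$, the cycle $G_z[(S-z)\cup Q]$ consists of arcs lying alternately in $Q$ and in $S-z$. Suppose that there is more than one arc in $Q$. Each of them then has neighbours in two different components of $G_z[S-z]$. It is therefore an ear of $N-z$ in $G_z$, properly contained in $Q$, which is impossible. So $G_z[Q]$ is a path with $r-1$ edges, for every $z\in S$.

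Thus the surface $X[S\cup Q]$ has $|S|(r-1)$ triangles with two vertices in $Q$ and one in $S$. Each of the $\binom r2$ edges within $Q$ lies in at most two of them. Hence $|S|\leq r$, that is, $|T|<r$.

The path $C\setminus T'\subseteq T$ has the two non-adjacent ends of $T'$ as neighbours. So it is an ear of the hole $T'\cup Q$ in $G_y$, with fewer than $r$ vertices. By minimality it contains a twin $w$ of a vertex of the surface set $(T'\cup Q)+y$. Then $w$ has three consecutive neighbours on the hole $T'\cup Q$. Any three consecutive vertices of this hole include two vertices of $Q$ or an interior vertex of $T'$. But $w$ has at most one neighbour in $Q$, and none in the interior of $T'$. This is a contradiction.
\end{proof}

For a surface set $N$, the {\em cluster} of $a\in N$ consists of $a$ and its twins. Let $B(N)$ be the union of the clusters.

\begin{lemma} \label{lem:cluster}
Let $N$ be a surface set, $B=B(N)$ and $y\in B$. Then $G_y[B-y]$ is a necklace. Its hub is the cluster of $y$ with $y$ removed, and its beads are the other clusters. Moreover, for each component of $G_y\setminus B$, the neighbours of that component in $B-y$ form a clique.
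\end{lemma}

\begin{proof}
Let $w$ be a twin of $a$ and put $N'=N-a+w$. We show that $N'$ has the same clusters as $N$. Clearly $a$ is a twin of $w$ with respect to $N'$. Let $w'\neq w$ be a twin of $c\in N$. As $|N|\geq 6$, we can choose $z\in N\setminus\{a,c\}$ such that $acz\notin X$ in case $a\neq c$. The neighbours $c^-,c^+$ of $c$ on the cycle $G_z[N-z]$ then lie in $N'$. They are non-adjacent in $G_z$, and both are adjacent to $w'$. By Lemma \ref{lem:one}, $w'$ is a twin of a vertex of $N'$.

The neighbours of $w'$ on the hole $N'-z$ lie in $\{c^-,c,c^+,w\}$, so they are not the whole hole. Hence $w'$ is a twin of the vertex between $c^-$ and $c^+$. This vertex is $c$ if $c\neq a$, and $w$ if $c=a$. So each cluster of $N$ lies in the corresponding cluster of $N'$. By symmetry they are equal.

Exchanging one vertex at a time, we see that every transversal of the clusters is a surface set with the same clusters, and spans a copy of $X[N]$. This determines the triangles which meet three clusters. A triple which meets exactly two clusters is a face, by the definition of a twin applied to a suitable transversal. A triple inside one cluster is then a face by (T). This proves the statements about the necklace.

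Suppose that a component of $G_y\setminus B$ has non-adjacent neighbours $u,v\in B-y$. They lie in different beads, so some transversal $N'$ contains $y$, $u$ and $v$. The component is an ear of $N'-y$ which avoids $B(N')=B$. This contradicts Lemma \ref{lem:many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
Let $X$ be the $2$-skeleton of $M$, so that $G_x$ is the graph of $M_x$. Let $A$ be an atom of $G_x$ which is not a clique. Take a hole $C\subseteq A$, and put $B=B(C+x)$. If a component of $G_x\setminus B$ met $A$, its neighbours would give a clique separator of $A$, by Lemma \ref{lem:cluster}. So $A\subseteq B-x$. As $B-x$ is a necklace, maximality gives $A=B-x$.

It remains to show that every cluster $Z$ has at least $d$ vertices. Take $y\in Z$, let $L=M_y$ and $R=Z-y$, and let $D$ be a hole of $G_y$ with one vertex in each bead. Send each bead to its vertex in $D$. The neighbours in $B\setminus Z$ of a component of $G_y\setminus B$ are sent into one edge of $D$. Send the whole component to an end of this edge. This maps each edge of $G_y\setminus R$ to an edge or a vertex of $D$. Since $D$ contains no $3$-cycle, it is a simplicial retraction of $L[V(L)\setminus R]$ onto $D$. Thus $\beta_1(L[V(L)\setminus R])\neq 0$, and \eqref{eq:AD} gives $\tilde\beta_{d-3}(L[R])\neq 0$. Hence $|R|\geq d-1$.
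\end{proof}

\section{Face numbers of vertex links}

In this section $M$ is an $\FF$-tight, closed, triangulated $d$-manifold with $d\geq 4$. We fix a vertex link $L$ of $M$, with graph $G$, and write $g_j=g_j(L)$. Let $K\supseteq L$ be the complex of all cliques of $G$.

\begin{lemma} \label{lem:K}
{\rm (a)} Every induced subcomplex of $K$ has $H_i=0$ for $i\geq 2$.

{\rm (b)} There are integers $c_k\geq 0$, $k\geq d-1$, with $\sum_kc_k=g_2$ and $c_{d-1}\leq g_2/2$, such that
\[
\Phi_K(p)=-q^{d+1}+g_1\,pq^d-\sum_{k\geq d-1}c_k\,p^2q^k.
\]
\end{lemma}

\begin{proof}
By the clique separator decomposition \cite{Le, BPS}, the atoms of $G$ can be ordered as $A_1,\dots,A_m$ so that, for $i\geq 2$, the set $Q_i=A_i\cap(A_1\cup\dots\cup A_{i-1})$ is a clique separator of $G$ contained in one earlier atom. Each clique lies in an atom. So $K$ is built by gluing the complexes $K[A_i]$ successively along the simplices $Q_i$. By Theorem \ref{thm:atoms}, a non-empty induced subcomplex of $K[A_i]$ is homotopy equivalent to a subcomplex of a cycle. Part (a) follows from the Mayer-Vietoris sequence.

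A complex with fewer than $d$ vertices has no homology in degree $d-2$. So, by \eqref{eq:AD}, fewer than $d$ vertices cannot separate $G$. Hence $|Q_i|\geq d$ for $i\geq 2$. The atom $A_1$ contains $Q_2$ or is all of $G$, so it contains a clique $Q_1$ with $d$ vertices. Then
\[
\Phi_K=-q^d+\sum_{i=1}^m\big(\Phi_{K[A_i]}+q^{|Q_i|}\big).
\]
Call $pq^s$ an {\em elementary term} if $s\geq d$. For $t\geq s\geq d$, the difference $q^s-q^t$ is a sum of $t-s$ elementary terms. So if $A_i$ is a clique, the $i$-th summand is a sum of $|A_i|-|Q_i|$ elementary terms.

Let $A_i$ be a necklace, with a hub of size $r\geq d-1$ and beads $X_1,\dots,X_\ell$ of sizes $t_j\geq d$. Number the beads so that $Q_i$ meets no bead other than $X_1$ and $X_2$. A set which meets the hub induces a cone. Any other set induces a complex homotopy equivalent to the part of the $\ell$-cycle given by the beads which it meets. Therefore, with $t_{\ell+1}=t_1$,
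\[
\Phi_{K[A_i]}=q^r\Big(-1+\sum_{j=1}^{\ell}q^{t_j}-\sum_{j=1}^{\ell}q^{t_j+t_{j+1}}\Big),
\]
and the $i$-th summand is
\[
\big(q^{|Q_i|}-q^{r+t_1+t_2}\big)+\sum_{j=2}^{\ell-1}\big(q^{r+t_j}-q^{r+t_j+t_{j+1}}\big)-q^r(1-q^{t_1})(1-q^{t_\ell}).
\]
The first two parts together are a sum of $|A_i|-|Q_i|$ elementary terms. The last part is the sum of the terms $-p^2q^{r+u+v}$ over $0\leq u<t_1$ and $0\leq v<t_\ell$. All these exponents of $q$ are at least $d-1$, and at most one of the $t_1t_\ell\geq 2$ exponents equals $d-1$.

In total there are $f_0(L)-d=g_1+1$ elementary terms. Substitute $pq^s=pq^d-\sum_{k=d}^{s-1}p^2q^k$ in each, and use $-q^d+pq^d=-q^{d+1}$. This gives the stated formula, with $c_{d-1}\leq\sum_{k\geq d}c_k$. Finally, $K$ and $L$ have the same graph, so $\Phi_K$ and $\Phi_L$ have the same coefficient of $p^2$. Comparison with \eqref{eq:PhiL} gives $\sum_kc_k=g_2$.
\end{proof}

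\begin{theorem} \label{thm:link}
Put $\sigma=\sigma_1^{\ast}(L)+\dots+\sigma_{d-3}^{\ast}(L)$. Then $g_2\leq\kappa_d\,\sigma$. Moreover, $|g_j|\leq\kappa'_d\,\sigma$ for $2\leq j\leq d/2$, where $\kappa'_d$ depends only on $d$.
\end{theorem}

\begin{proof}
We estimate the polynomial
\[
F(p):=\Phi_L(p)-\Phi_K(p)-\eps\,\Phi_K(q)
\]
in two ways, first by topology and then by face numbers.

Let $u(p)=\EE\,\beta_0(L(p))-1$ and $v(p)=\EE\,\beta_1(K(p))$. By Lemma \ref{lem:K} (a),
\begin{equation} \label{eq:uv}
\Phi_K=u-v.
\end{equation}
By \eqref{eq:AD}, $\beta_{d-2}(L[A])-\beta_{d-1}(L[A])=\beta_0(L[V(L)\setminus A])-1$ for all $A$. Hence
\[
\Phi_L(p)=u(p)+\eps\,u(q)+\sum_{i=1}^{d-3}(-1)^i\,\EE\,\beta_i(L(p)).
\]
So $F(p)$ is the sum of $v(p)$, $\eps v(q)$ and the last sum. Since $L[A]\subseteq K[A]$ have the same graph, $\beta_1(K[A])\leq\beta_1(L[A])$. Therefore
\begin{equation} \label{eq:norm}
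\int_0^1|F|\,dp\leq 3\sigma.
\end{equation}

Now put $\psi_k=p^2q^k+\eps\,q^2p^k$, so that $\psi_{d-1}=e_2$. When we substitute \eqref{eq:PhiL} and Lemma \ref{lem:K} (b) in the definition of $F$, the terms with $g_0$ and $g_1$ cancel. Since $\sum_kc_k=g_2$, what remains is
\begin{equation} \label{eq:F}
-F=\sum_{k\geq d}c_k\,(\psi_{d-1}-\psi_k)+\sum_{3\leq j\leq d/2}(-1)^jg_j\,e_j.
\end{equation}
We look for a test function which annihilates the second sum and is uniformly positive on the terms of the first. Let $\nu=d-4$ and
\[
J(p):=\frac{1}{p^3q^3}\,\Big(\frac{{\rm d}}{{\rm d}p}\Big)^{\nu}(pq)^{d-1}.
\]
By Rodrigues' formula, $J$ is a multiple of the Jacobi polynomial $P_\nu^{(3,3)}(1-2p)$. Hence $J(q)=\eps J(p)$, and by \cite[Theorem 7.32.1]{Sz} we have $|J|\leq|J(0)|=(d-1)!/6$ on $[0,1]$. For any polynomial $w$, integration by parts gives
\begin{equation} \label{eq:parts}
\int_0^1J\,p^3q^3\,w\,dp=(-1)^\nu\int_0^1(pq)^{d-1}\,w^{(\nu)}\,dp.
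\end{equation}
For $3\leq j\leq d/2$ we have $e_j=p^3q^3w$ with $\deg w\leq d-5<\nu$. So $\int_0^1Je_j\,dp=0$.

Next, $\psi_k-\psi_{k+1}=p^3q^k+\eps\,q^3p^k$. For $k\geq d-1$, the symmetry of $J$ and \eqref{eq:parts} with $w=q^{k-3}$ give
\[
\int_0^1J\,(\psi_k-\psi_{k+1})\,dp=2\,\frac{(k-3)!}{(k-d+1)!}\int_0^1p^{d-1}q^k\,dp>0.
\]
For $k=d-1$ this number is $2\lambda$, where $\lambda=(d-4)!\,((d-1)!)^2/(2d-1)!$. By telescoping, $\int_0^1J\,(\psi_{d-1}-\psi_k)\,dp\geq 2\lambda$ for every $k\geq d$. Now \eqref{eq:F} and \eqref{eq:norm} yield
\[
\lambda\,g_2\leq 2\lambda\sum_{k\geq d}c_k\leq-\int_0^1JF\,dp\leq\frac{(d-1)!}{2}\,\sigma.
\]
This says that $g_2\leq\kappa_d\,\sigma$.

Since $|\psi_k|\leq 1$ on $[0,1]$, it follows from \eqref{eq:F} that the second sum there has $L^1$-norm at most $3\sigma+2g_2\leq(3+2\kappa_d)\sigma$. The polynomial $e_j$ vanishes to order exactly $j$ at $0$, so these polynomials are linearly independent. All norms on their span are equivalent, and the bound on $|g_j|$ follows.
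\end{proof}

\begin{corollary} \label{cor:sum}
Let $n=f_0(M)$. Then
\begin{enumerate}[{\rm (a)}]
\item $\sum_xg_2(M_x)\leq\kappa_d\,b(M)$, and $\sum_x|g_j(M_x)|\leq\kappa'_d\,b(M)$ for $2\leq j\leq d/2$;
\item $\displaystyle\binom{n-d-1}{2}\leq\binom{d+2}{2}\beta_1(M)+\frac{\kappa_d}{d}\,b(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:morse}, the numbers $\sigma$ of all the vertex links add up to $b(M)$. This gives (a).

Each link $L$ has $n-1$ vertices, so $g_1(L)=n-d-2$. By \eqref{eq:uv} and Lemma \ref{lem:K} (b),
\[
\sigma_0^{\ast}(L)\geq\int_0^1\Phi_K\,dp\geq\frac{n-2d-3}{(d+1)(d+2)}-\frac{2\,g_2(L)}{d(d+1)(d+2)}.
\]
Sum over all vertices, add $1$, and multiply by $\binom{d+2}{2}$. Lemma \ref{lem:morse} gives
\[
\binom{d+2}{2}\beta_1(M)\geq\binom{n-d-1}{2}-\frac1d\sum_xg_2(M_x),
\]
and (b) follows from (a).
\end{proof}

\section{Decomposition of tight manifolds}

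Let $Y'$ be a closed homology $d$-manifold, $d\geq 4$. Let $\tau',\tau''$ be facets, with a bijection $x'\mapsto x''$ between them such that $x'$ and $x''$ never have a common neighbour. In particular, $\tau'$ and $\tau''$ are disjoint, and no edge joins them. Removing the two facets and identifying each $x'$ with $x''$ gives a closed homology manifold $Y$. This operation is a {\em connected sum} if the facets lie in different components, and a {\em handle addition} otherwise. If $x$ is the image of $x'$ and $x''$, then $Y_x$ is the connected sum $Y'_{x'}\#Y'_{x''}$. The star of every other vertex is mapped isomorphically.

A {\em missing facet} of a $k$-dimensional complex is a non-face with $k+1$ vertices, all of whose proper subsets are faces. The common image $\tau$ of $\tau'$ and $\tau''$ is a missing facet of $Y$. Conversely, every missing facet $\tau$ of a closed homology $d$-manifold $Y$ arises in this way (see \cite{Wa, BDLBT, DM}). Indeed, the boundary of $\tau$ is locally two-sided by Alexander duality, and hence two-sided because it is simply connected. We say that $Y'$ is obtained by {\em cutting} $Y$ along $\tau$.

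\begin{lemma} \label{lem:cut}
Let $Y'$ be obtained by cutting $Y$.
\begin{enumerate}[{\rm (a)}]
\item The sums of $g_2$ over all vertex links are the same for $Y$ and $Y'$. So are the sums of $f_0-d$ over all vertex links.
\item $Y$ is $\FF$-semi-tight if and only if $Y'$ is.
\item If every missing facet of a vertex link of $Y$ is a face of $Y$, then the same holds for $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both quantities in (a) are additive under connected sums of homology $(d-1)$-spheres.

For $1\leq i\leq d-3$, removing a facet from an induced subcomplex of such a sphere does not change $\beta_i$. So, by Mayer-Vietoris, $\sigma_i^{\ast}$ is additive as well (compare \cite[Corollary 5.8]{BDS1}). Similarly, $\beta_i(Y)=\beta_i(Y')$ for $2\leq i\leq d-2$. By Lemma \ref{lem:morse}, $Y$ is $\FF$-semi-tight exactly when $\beta_i(Y)=\sum_x\sigma_{i-1}^{\ast}(Y_x)$ for $2\leq i\leq d-2$. This proves (b).

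For (c), let $\rho'$ be a missing facet of $Y'_{z'}$, and let $\rho$ and $z$ be the images of $\rho'$ and $z'$ in $Y$. The set $\rho'+z'$ is a clique. If $\rho\subseteq\tau$, then $\rho'$ lies in $\tau'$ or in $\tau''$, so it is a face. Otherwise take $v\in\rho\setminus\tau$. The star of $v$ is mapped isomorphically. So a subset of $\rho'+z'$ containing $v$ is a face of $Y'$ if and only if its image is a face of $Y$. In particular $\rho+z\notin Y$, and $\rho$ is a missing facet of $Y_z$. Hence $\rho\in Y$, and therefore $\rho'\in Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $M$ is $\FF$-orientable, neighbourly, and built as described. The sphere $S^d_{d+2}$ is $\FF$-semi-tight. So $M$ is $\FF$-semi-tight, by Lemma \ref{lem:cut} (b). It is connected and tight in degree $0$ because it is neighbourly, and it is trivially tight in degree $d$. The kernel of $H_{d-1}(M[A])\to H_{d-1}(M[A+x])$ is the image of $H_{d-1}(M_x[A])$. This group vanishes unless $A=V(M)-x$. In that case its image vanishes, because $M$ is $\FF$-orientable. So $M$ is $\FF$-tight.

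Conversely, let $M$ be $\FF$-tight. It is $\FF$-orientable and neighbourly by Proposition \ref{prop:basic}. If $\rho$ is a missing facet of $M_x$, then its boundary bounds in $M[\rho+x]$, and hence in $M[\rho]$. So $\rho\in M$.

Cut $M$ along missing facets, in any order, for as long as possible. Each cut increases the number of vertices. Since every link has more than $d$ vertices, Lemma \ref{lem:cut} (a) bounds this number. So the process ends with a closed homology manifold $Y$ without missing facets. By Lemma \ref{lem:cut}, the components of $Y$ are $\FF$-semi-tight, and every missing facet of a vertex link of $Y$ is a face of $Y$.

Suppose that $g_2(Y_x)=0$. Then $Y_x$ is a stacked sphere, by Proposition \ref{prop:LBT}. If it had a missing facet $\rho$, then $\rho+x$ would be a missing facet of $Y$. So $Y_x$ is the boundary of a $d$-simplex. This simplex is not a missing facet of $Y$, so it is a face. Thus the component of $x$ is $S^d_{d+2}$.

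Every vertex $x$ of the other components therefore has $g_2(Y_x)\geq 1$. By Lemma \ref{lem:cut} (a) and Corollary \ref{cor:sum} (a), the number of these vertices is at most
\[
\sum_xg_2(Y_x)=\sum_xg_2(M_x)\leq\kappa_d\,b(M).
\]
Reversing the cuts rebuilds $M$ by connected sums and handle additions.
\end{proof}

The algorithms of \cite{BBDSS} decide tightness in polynomial time for $3$-manifolds, and under bounds on treewidth in higher dimensions. Theorem \ref{thm:A} gives an algorithm whose parameter is topological.

\begin{corollary} \label{cor:alg}
Fix $d\geq 4$ and $\FF$. Whether a closed triangulated $d$-manifold $M$ with $n$ vertices is $\FF$-tight can be decided in time $2^{\kappa_db(M)}\,n^{O(1)}$.
\end{corollary}

\begin{proof}
Check that $M$ is neighbourly and $\FF$-orientable, compute $b(M)$, and cut along missing facets for as long as possible. All this takes polynomial time. If the components other than $S^d_{d+2}$ have more than $\kappa_db(M)$ vertices, then $M$ is not $\FF$-tight, by the proof above. Otherwise test them for semi-tightness by running through their induced subcomplexes.
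\end{proof}

\section{Minimality}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $b=b(M)$, $n'=f_0(Y)$ and $\gamma=f_1-(d+1)f_0$. We have $\gamma\leq\binom{f_0-d-1}{2}-\binom{d+2}{2}$, with equality for neighbourly complexes. So Corollary \ref{cor:sum} (b), together with Proposition \ref{prop:NS} for $Y$, gives
\begin{equation} \label{eq:gamma}
\binom{n-d-1}{2}-\binom{n'-d-1}{2}\leq\gamma(M)-\gamma(Y)\leq\frac{\kappa_d\,b}{d}.
\end{equation}
The left side is $(n-n')(n+n'-2d-3)/2$, and $n'\geq d+2$. This proves (b), and hence also the case $i=0$ of (a) and the final statement.

For $1\leq i\leq d$ we use the McMullen-Perles-Walkup reduction. Let $\varphi_i(m)$ be the number of $(i-1)$-faces of a stacked $(d-1)$-sphere with $m$ vertices. It is an affine function of $m$ with positive slope. For a closed triangulated $d$-manifold $W$, put
\[
\Lambda_i(W):=\frac{1}{i+1}\sum_x\varphi_i(f_0(W_x)).
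\]
Since $\sum_xf_0(W_x)=2\gamma(W)+(2d+2)f_0(W)$, we have $\Lambda_i=\alpha_i\gamma+\alpha_i'f_0$. Here $\alpha_i$ and $\alpha'_i=\varphi_i(2d+2)/(i+1)$ are positive and depend only on $i$ and $d$. By \eqref{eq:gamma} and (b),
\[
\Lambda_i(M)\leq\Lambda_i(Y)+(\alpha_i+2\alpha'_i)\,\kappa_d\,b/d.
\]

Now $(i+1)f_i(W)=\sum_xf_{i-1}(W_x)$. So Proposition \ref{prop:LBT} gives $\Lambda_i(Y)\leq f_i(Y)$. On the other hand, $f_{i-1}(M_x)-\varphi_i(f_0(M_x))$ is a fixed linear combination of the $g_j(M_x)$ with $2\leq j\leq d/2$. By Corollary \ref{cor:sum} (a), $f_i(M)-\Lambda_i(M)$ is at most $b$ times a constant depending only on $d$. These three estimates prove (a).
\end{proof}

\begin{corollary}
Fix $d\geq 4$. Along any sequence of tight, closed, triangulated $d$-manifolds with $\beta_1>0$ and $b/\beta_1\to 0$, the ratio of each face number to its minimum over all triangulations of the same manifold tends to $1$.
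\end{corollary}

\begin{proof}
For $i\geq 1$, every triangulation $Y$ satisfies $\binom{i+1}{2}f_i(Y)\geq f_1(Y)\geq\beta_1$, so Theorem \ref{thm:B} (a) applies. For $i=0$, use Theorem \ref{thm:B} (b) and $\beta_1\leq n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be $\FF$-tight of dimension $d$, and let $\beta=\sum_i\beta_i(X)$. By tightness, $|\chi(X[A])|\leq\beta$ for all $A$. So the polynomial
\[
P(p):=\EE\,\chi(X(p))=\sum_{i=0}^d(-1)^if_i(X)\,p^{i+1}
\]
has degree $d+1$ and satisfies $|P|\leq\beta$ on $[0,1]$. The extremal property of the Chebyshev polynomial $T_{d+1}$ outside $[-1,1]$ gives
\[
\sum_{i=0}^df_i(X)=|P(-1)|\leq T_{d+1}(3)\,\beta\leq 6^{d+1}\beta.
\]
Any complex with the same Betti numbers has at least $\beta$ non-empty faces.

Finally, let $M$ and $Y$ be as in Theorem \ref{thm:B}, and let $i\geq\lfloor d/2\rfloor$. Poincar\'e duality gives $\beta\leq 2\sum_{j=0}^if_j(Y)$. Each face of $Y$ of dimension at most $i$ lies in an $i$-face, so $\beta\leq 2^{i+2}f_i(Y)$. Hence $f_i(M)\leq 6^{d+1}\beta\leq 2\cdot 12^{d+1}f_i(Y)$.
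\end{proof}

\section{Examples}

The first example shows that Theorem \ref{thm:link} depends on the tightness of the ambient manifold. It also explains why Section 3 has to show that the beads of a necklace are large.

\begin{example} \label{ex:join}
Let $L$ be the join of a $3$-cycle and an $m$-cycle. It is a $3$-sphere with $g_2=1$. An induced subcomplex has non-zero $H_1$ only if it is one of the two cycles. So
\[
\sigma_1^{\ast}(L)=\int_0^1(p^3q^m+p^mq^3)\,dp=\frac{12\,m!}{(m+4)!},
\]
which tends to $0$ as $m$ grows. For $m\geq 5$, the graph of $L$ is a necklace whose beads are single vertices.
\end{example}

The second example shows that the core in Theorem \ref{thm:A} and the term $b(M)$ in Corollary \ref{cor:sum} cannot be omitted.

\begin{example}
The $9$-vertex triangulation of $\mathbb{CP}^2$ is tight \cite{Ku}, with $\beta_1=\beta_3=0$ and $b=1$. A missing facet would give an induced subcomplex with $H_3\neq 0$, so there is none. Hence this manifold is its own core. In Corollary \ref{cor:sum} (b), the left side is $6$ while $\beta_1=0$.
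\end{example}

The last example shows that in Theorem \ref{thm:A} the number $b(M)$ cannot be replaced by $\beta_2(M)$ alone.

\begin{example}
The $15$-vertex triangulations of an $8$-manifold found by Brehm and K\"uhnel are tight, and their only non-zero Betti numbers are $\beta_0=\beta_4=\beta_8=1$ (see \cite{Ku, KL}). As above, they have no missing facets. So each has a non-empty core, although $\beta_2=0$.
\end{example}

\end{document}
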